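\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathfrak D}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
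\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}

\title[Plt blow-ups and mutations]{Plt blow-ups of three-dimensional toric singularities and mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the purely log terminal blow-ups of the closed point of an arbitrary three-dimensional $\QQ$-Gorenstein toric singularity. Each of them is reached from a toric blow-up by links of type $A$, which act on the cone by mutations, followed by a uniquely determined path of links of types $D$ and $E$. This path is empty exactly when the exceptional log surface is $1$-complementary and has only cyclic quotient singularities. We also classify plt triples on all toric log del Pezzo surfaces, which solves a problem of Kudryavtsev.
\end{abstract}

\maketitle

\section*{\bf Introduction}

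Let $(X\ni P)$ be a klt singularity. A projective birational morphism $f\colon (Y,E)\to (X\ni P)$ whose exceptional locus is a prime divisor $E$ is a \emph{plt blow-up} if $K_Y+E$ is plt and $-E$ is $f$-ample. In this paper $f(E)=P$, so $E$ is a Koll\'ar component. A plt blow-up replaces a threefold germ by the log del Pezzo surface $(E,\Diff_E(0))$. This is the inductive step in the theory of complements \cite{Pr} and in local K-stability \cite{LX}.

Every plt blow-up of a toric surface singularity is toric in suitable coordinates \cite{Pr}. In dimension three this fails. Kudryavtsev \cite[\S6]{Ku} treats the toric singularities that are $\QQ$-factorial or terminal, and obtains his non-toric blow-ups from toric ones by blowing up one or two curves. His method uses the small Picard number of the toric exceptional divisors, and he leaves the general case open.

\begin{problem}
Describe the plt blow-ups of an arbitrary three-dimensional $\QQ$-Gorenstein toric singularity $X=X_\sigma$.
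\end{problem}

Our answer is Theorem \ref{main}. Its elementary step is a \emph{link}: a segment of weights, in a fixed embedding of $X$, that define plt blow-ups (Definition \ref{link}). A link has type $A$, $D$ or $E$. We prove the following.

1) Every plt blow-up is joined to a toric one by a chain of links of type $A$, followed by a \emph{tail} of links of types $D$ and $E$. The tail and its starting point depend only on the blow-up.

2) The tail is empty if and only if $K_E+\Diff_E(0)$ is $1$-complementary and $E$ has only cyclic quotient singularities. In this case the cone over $E$ degenerates to a toric singularity $X_{\sigma'}$, where $\sigma'$ is obtained from $\sigma$ by finitely many mutations, and $f$ is a weighted blow-up whose weights are read off from $\sigma'$.

The curves on a toric exceptional divisor that start a link are classified by their Newton polygons in Theorem \ref{triples}. This solves the problem posed at the end of \cite[\S4]{Ku}.

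The results of \cite{Ku} suggest a simpler statement: that a tail is always one blow-up of a curve on a toric exceptional divisor. This is false. A tail can start with a point (Example \ref{expoint}), and it can start on a non-toric blow-up (Example \ref{exlate}). Our description is recursive. It is not a closed list of weights, and we do not bound the length of the chain. We do not use the main theorems of \cite{Ku}, since the list given there omits some blow-ups of a smooth point (Example \ref{explane}).

We rely on the finite generation theorem of Xu and Zhuang \cite{XZ}. Liu and Xu \cite{LiuXu} proved that the Koll\'ar valuations among the lc places of a fixed complement form a path connected set; Proposition \ref{chain} is a monotone variant. Liu, Xu and Zhuang \cite[\S6]{LXZ} and Peng \cite{Pe} described the special valuations among the lc places of one nodal anticanonical curve on a smooth del Pezzo surface. Lemma \ref{onecompl} is a version of Peng's connectedness theorem for singular pairs. The relation between mutations and varieties with a torus action of complexity one is due to Ilten \cite{Il}. The new points are that links of types $D$ and $E$ obstruct all later toric degenerations (Proposition \ref{DE}), and that valuations belonging to different $1$-complements are connected (Theorem \ref{connected}).

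\section{\bf Preliminary results and facts}

We work over $\CC$ and use the terminology of \cite{KM}. We write $A(v)$ for the log discrepancy of a valuation $v$.

Let $X=X_\sigma$ be given by a three-dimensional cone $\sigma\subset N_\RR$ with $r\ge3$ rays. Let $u_\sigma\in M_\QQ$ be the vector equal to $1$ on the primitive generators of the rays. Let $R$ be the local ring at the fixed point $P$, and let $D$ be the toric boundary. For sufficiently divisible $m$ we have $mD=\dv h$, where $h=\chi^{mu_\sigma}$. Put
\[
\lambda(v)=v(D)/A(v).
\]
Then $\lambda\le1$, and a divisor has $\lambda=1$ if and only if it is toric.

For a plt blow-up we put
\[
\D=\Diff_E(0)=\sum\Bigl(1-\frac1{d_G}\Bigr)G,\qquad H=-E|_E,\qquad L=-(K_E+\D).
\]
Then $L\sim_\QQ A(E)H$, and the cone
\[
X_E=\Spec\gr_ER=\Spec\bigoplus_{n\ge0}H^0(E,\lfloor nH\rfloor)
\]
is klt. Conversely, a divisor over $P$ whose graded ring is finitely generated and klt gives a plt blow-up \cite{LX}, \cite{XZ}. For $g\in R$ let $G_g\sim_\QQ\ord_E(g)H$ be the effective divisor cut out on $E$ by the initial form of $g$.

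The cycle $D$ specializes to an integral divisor on $X_E$, and each of its $r$ components contributes to it. Hence $D_E=\frac1mG_h$ satisfies
\begin{equation}\label{DEdiv}
D_E\sim_\QQ\lambda(E)L,\qquad D_E=\sum\frac{k_G}{d_G}G,\qquad k_G\in\ZZ_{\ge0},\quad\sum k_G\ge3 .
\end{equation}

Let $Z$ be $X$ or a klt cone. Suppose that a discrete valuation, invariant under the given torus in the second case, degenerates $Z$ to a klt cone $Z_0$. The central fibre of the Rees family is a principal prime divisor. So the total space is $\QQ$-Gorenstein, and it is klt by inversion of adjunction. A section $\beta$ of $-K_Z$ has an initial form $\ini\beta$, which is a homogeneous section of $-K_{Z_0}$. We use two standard facts.

(F1) Let $\omega$ generate $mK_Z$. Its initial form generates $mK_{Z_0}$; denote its weight by $mu_0$. The value of $u_0$ on the cocharacter of the degeneration is the log discrepancy of the valuation. The initial form of the function $\beta^m\omega$ has weight $m(\wt(\ini\beta)+u_0)$.

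(F2) If $Z$ is a cone, every invariant section of $-K_{Z_0}$ with lc divisor is the initial form of an invariant section of $-K_Z$ with lc divisor. Indeed, the anticanonical sheaf of the Rees family is Cohen--Macaulay \cite[Corollary 5.25]{KM}, so sections lift, and inversion of adjunction applies.

A \emph{$1$-complement} of $(E,\D)$ is a reduced divisor $B\ge\D$ such that $K_E+B\sim0$ is lc. The $1$-complements correspond to the $\CC^*$-invariant sections of $-K_{X_E}$ with lc divisor.

An effective divisor $T$ on $E$ is \emph{admissible} if $T\sim_\QQ aL$ with $0<a<1$. A prime divisor $C$ over $E$ is \emph{special} if it is the only lc place of an lc pair $(E,\D+T)$ with $T$ admissible. This holds if and only if $C$ induces a special test configuration \cite[Theorem 4.12]{Xu}. Equivalently,
\[
X_{E,C}=\Spec\gr_C\OO(X_E)
\]
is of finite type and klt. Here each space $H^0(E,\lfloor nH\rfloor)\subset\CC(E)$ is filtered by $\ord_C$.

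Take an embedding $(X\ni P)\subset(\CC^l\ni0)$ and a positive weight $\xi\in\RR^l$. Let $\ini_\xi X$ be the scheme defined by the lowest weight parts of the equations of $X$. Suppose it is a variety lying in no coordinate hyperplane. Then it equals $\Spec\gr_{v_\xi}R$, where $v_\xi$ is the smallest valuation with the values $\xi$ on the coordinates.

\begin{definition}\label{link}
A \emph{link} is an embedding as above together with a segment $[w,w']$, where $w$ and $w'$ are non-proportional positive rational weights, such that:

1) for every $\xi\in[w,w']$ the scheme $\ini_\xi X$ is a klt variety lying in no coordinate hyperplane;

2) this variety is the same for all interior points $\xi$.

\noindent The variety in 2) is the \emph{central cone} $X_0$ of the link.
\end{definition}

We identify a link with its family of valuations up to scaling. Every rational point of a link is a weighted blow-up that is plt. Let $E$ correspond to $w$. For $0<\varepsilon\ll1$ we have $\ini_{w+\varepsilon w'}X=\ini_{w'}\ini_wX$. Hence $X_0=X_{E,C}$ for a special divisor $C$, which we call the \emph{direction} of the link at $E$. Near $E$ the link can be parametrized so that, for each $g\in R$ and all small $\varepsilon$,
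\begin{equation}\label{germ}
v_\varepsilon(g)=\ord_Eg+\varepsilon\ord_CG_g,\qquad A(v_\varepsilon)=A(E)+\varepsilon A(C).
\end{equation}
Here $A(C)$ is computed on $(E,\D)$.

\begin{lemma}\label{exist}
Every special divisor $C$ over $(E,\D)$ is the direction of a link. Two links with the same direction at $E$ coincide near $E$. Two links through the same irrational valuation coincide near it.
\end{lemma}

\begin{proof}
Choose $g_i\in R$ whose iterated initial forms generate $\OO(X_{E,C})$. They embed $X$. Put $w_i=\ord_Eg_i$ and $\eta_i=\ord_CG_{g_i}$. Then
\[
\ini_{w+\varepsilon\eta}X=\ini_\eta\ini_wX=X_{E,C}
\]
for small $\varepsilon>0$, which gives a link.

By \eqref{germ}, two links with direction $C$ agree on the coordinates of both embeddings for small $\varepsilon$. Each valuation is the smallest one with its values on its own coordinates, so they are equal. At an irrational valuation $v$ the same argument applies: for each $g$, the nearby valuations of either link are computed by the weight of the initial form of $g$ in $\gr_vR$.
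\end{proof}

\begin{theorem}[\cite{XZ}, Theorem 4.1 and its proof]\label{XZ}
Consider either the germ $(X\ni P)$ with the ring $R$, or the pair $(E,\D)$ with the ring $\OO(X_E)$. Let $T$ be an effective $\QQ$-Cartier divisor, admissible in the second case, whose addition gives an lc pair. Suppose that on a log resolution:

$1)$ the crepant pull-back has exactly two components $F,F'$ of coefficient $1$, and in the first case they lie over $P$;

$2)$ the proper transform of $T$ contains a general ample $\QQ$-divisor.

Then $F\cap F'\ne\emptyset$, and there are finitely many elements $g_i$ of the ring, homogeneous in the second case, with the following properties. Each $g_i$ is a monomial times a unit at the generic point of $F\cap F'$. For every valuation $v$ monomial at this point, the initial forms of the $g_i$ generate $\gr_v$, and $\Spec\gr_v$ is klt. The relations between these forms are the same for all $v$ with two positive weights.
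\end{theorem}

In \cite{XZ} it is shown that the Rees algebra of $F$ and $F'$ is finitely generated, has klt fibres over $\CC^2$, and has central fibre $\gr_v$. The $g_i$ are lifts of generators of that fibre. The second case is the first one applied to the cone $X_E$; see also \cite[Theorem 4.2]{LXZ} and \cite{Ch}. In the first case the monomial valuations form a link.

\begin{construction}[tie-breaking]\label{tie}
In either case of Theorem \ref{XZ}, let $T_s$ be a piecewise linear path of effective divisors with rational vertices. Take a common log resolution, and let $F$ run over the components of the resulting snc divisor. Choose a small divisor $T_*$ with pull-back $G+\sum c_FF$, where $G$ is general and ample and all $c_F>0$. In the second case we take $T_*$ proportional to $L$.

The numbers $c_F$ can vary in an open set. For a general choice of them, the maximum of the piecewise affine functions
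\[
s\mapsto\ord_F(T_s+T_*)/A(F)
\]
is attained by one $F$, except at finitely many rational $s$, where it is attained by exactly two. At such $s$, dividing $T_s+T_*$ by the maximum gives an lc pair with exactly two components of coefficient $1$, whose boundary contains a multiple of $G$.
\end{construction}

\begin{proposition}\label{chain}
For every plt blow-up $E$ there is a chain of links
\[
[E_0,E_1],\ \dots,\ [E_{n-1},E_n],\qquad E_n=E,
\]
such that $E_0$ is toric and $\lambda$ strictly decreases along the chain.
\end{proposition}

\begin{proof}
Let $T$ be a small multiple of a general member of an ideal primary to $P$, such that $E$ is the only lc place of $(X,T)$. Apply Construction \ref{tie} to $T_s=(1-s)T+sD$, where $0\le s\le s_0<1$. Take a resolution that contains a toric divisor over $P$.

Before perturbation, $E$ gives a value at least $1-s$, and the toric divisor gives a value greater than $s$. The proper transform of $T$ gives less than $1-s$, and every other divisor not lying over $P$ gives at most $s$. So the maximum is attained over $P$. It is attained by $E$ at $s=0$, and by a divisor with $\lambda=1$ at $s=s_0$, provided $s_0$ is close to $1$. By Theorem \ref{XZ}, consecutive maximizers are joined by links.

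Let $F'$ replace $F$ at $s$. The slope of its function exceeds that of $F$ by some $b>0$, taken from a finite set independent of $T_*$. Equality of the two functions at $s$ gives
\[
\lambda(F')-\lambda(F)=(1-s)b+\frac{c_F}{A(F)}-\frac{c_{F'}}{A(F')} .
\]
This is positive when $T_*$ is small. On the link, $\lambda$ is a ratio of affine functions, so it is strictly monotone. It remains to reverse the order of the divisors.
\end{proof}

\section{\bf Links and mutations}

Let $X_0=X_{E,C}$. It carries an action of a two-dimensional torus $\TT$, with character lattice $M'$ and cocharacter lattice $N'$. We recall its description from \cite{AH} and \cite{LS}. We have $C\cong\PP^1$ and
\[
\OO(X_0)=\bigoplus_{u\in\tau^\vee\cap M'}H^0\Bigl(C,\sum_p\lfloor h_p(u)\rfloor p\Bigr),\qquad h_p(u)=\min\la u,\DD_p\ra .
\]
Here the $\DD_p\subset N'_\RR$ are polyhedra with a common tail cone $\tau$, almost all equal to $\tau$, and $\sum\DD_p\subset\tau$. Each vertex $v$ of $\DD_p$ gives an invariant prime divisor $D_{p,v}$. Its multiplicity in the pull-back of $p$ is the denominator $\mu(v)$ of $v$.

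A section of $-K_{X_0}$ of weight $e$ has the form $\chi^e\vartheta\wedge\theta_1\wedge\theta_2$. Here $\vartheta$ is a rational vector field on $C$, and $\theta_1,\theta_2$ generate the action of $\TT$. Its order along $D_{p,v}$ is
\begin{equation}\label{order}
\mu(v)\bigl(\la e,v\ra+\ord_p\vartheta-1\bigr)+1 .
\end{equation}
Apply the analogous formula to a generator of $-mK_{X_0}$. We get rational numbers $c_p$ such that
\begin{equation}\label{height}
1/\mu(v)=\la u_0,v\ra+1-c_p\quad\text{for all vertices $v$ of $\DD_p$},\qquad\sum c_p=2.
\end{equation}

Let $\mu_p$ be the largest $\mu(v)$ on $\DD_p$, and choose a vertex $v_p$ attaining it. By \eqref{height}, $v_p$ minimizes $u_0$ on $\DD_p$. Since $u_0$ lies in the interior of $\tau^\vee$,
\[
\delta:=2-\sum(1-1/\mu_p)=\sum\la u_0,v_p\ra>0 .
\]

\begin{definition}
The divisor $C$, and every link with central cone $X_0$, has \emph{type $A$} if $\mu_p>1$ for at most two points. Otherwise there are exactly three such points, with multiplicities $(2,2,l)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The type is then $D_{l+2}$, $E_6$, $E_7$ or $E_8$ respectively.

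A point $p\in C$ is \emph{good} if $\mu_q>1$ for at most one point $q\ne p$. Good points exist exactly in type $A$.
\end{definition}

\begin{definition}[cf.\ \cite{ACGK}, \cite{Il}]
Let $m\in M$ be primitive, and let $n\in N$ satisfy $\la m,n\ra=\la u_\sigma,n\ra=0$. Put
\[
\varphi(u)=u-\min(0,\la u,n\ra)\,m .
\]
If $\varphi(\sigma^\vee)$ is convex, its dual cone is a \emph{mutation} of $\sigma$. Cones are considered up to lattice isomorphism.
\end{definition}

Let $X_{E,C,p}$ be the degeneration of $X_0$ defined by $\ord_p$ on each graded piece. It depends only on $X_0$, its $\TT$-action, and $p$.

\begin{proposition}\label{mutation}
The scheme $X_{E,C,p}$ is a normal variety if and only if $p$ is good. It is then a $\QQ$-Gorenstein toric variety. The cones obtained from any two good points differ by at most two mutations.
\end{proposition}

\begin{proof}
The ring of $X_{E,C,p}$ is the algebra of the semigroup
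\[
\Bigl\{(u,j)\in(\tau^\vee\cap M')\times\ZZ\ \Bigm|\ -\lfloor h_p(u)\rfloor\le j\le\sum_{q\ne p}\lfloor h_q(u)\rfloor\Bigr\}.
\]
If $p$ is good, at most one $h_q$ with $q\neq p$ takes non-integral values. So this is the set of lattice points of the cone
\[
\sigma_p^\vee=\Bigl\{-h_p\le j\le\sum_{q\ne p}h_q\Bigr\}.
\]
The variety is $\QQ$-Gorenstein by adjunction in the Rees family, and $u_{\sigma_p}$ restricts to $u_0$.

Suppose $p$ is not good. Choose a two-dimensional cone containing $u_0$ on which all the $h_q$ are linear. On it $h_q(u)=\la u,v_q\ra$ for suitable vertices $v_q$ of denominator $\mu_q$. Two vertices $v_q,v_{q'}$ with $q,q'\ne p$ are not lattice points. A group is not a union of two proper subgroups, so some $u\in M'$ is non-integral on both. After changing the sign of $u$ if necessary, the two fractional parts have sum at least $1$. Translate $u$ far into the cone by a sufficiently divisible vector. This produces a lattice point of $\sigma_p^\vee$ outside the semigroup, so the ring is not normal.

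For the last statement it is enough to show that $\sigma_p$ and $\sigma_{p'}$ differ by one mutation when $\mu_q=1$ for all $q\ne p,p'$. By \eqref{height}, the vertices of each such $\DD_q$ are lattice points on a line parallel to $u_0^\perp$. Therefore
\[
g(u):=\sum_{q\ne p,p'}h_q(u)=\la u,a\ra+\min(0,\la u,n\ra)
\]
for some $a,n\in N'$ with $\la u_0,n\ra=0$. We have $\sigma_p^\vee=\{-h_p\le j\le h_{p'}+g\}$. After the change $j\mapsto-j$ we have $\sigma_{p'}^\vee=\{-h_p-g\le j\le h_{p'}\}$. The map $(u,j)\mapsto(u,j-g(u))$ takes the first cone to the second. It is a mutation followed by a lattice automorphism.
\end{proof}

We consider the following condition on a plt blow-up.

\medskip
\noindent$(*)$ \emph{The pair $(E,\D)$ has a $1$-complement, and $E$ has only cyclic quotient singularities.}
\medskip

\begin{corollary}\label{typeA}
If $C$ has type $A$, then $(*)$ holds, and $C$ is an lc place of a $1$-complement.
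\end{corollary}

\begin{proof}
Take a good point $p$. By (F2), the invariant anticanonical section of the toric variety $X_{E,C,p}$ lifts first to $X_0$ and then to $X_E$. We get a $1$-complement $B$ whose initial form on $X_0$ has weight zero. By (F1) this means $\ord_C(B-\D)=A(C)$, so $C$ is an lc place of $(E,B)$.

The surface $E$ degenerates in two steps to a toric surface. Cyclic quotient singularities deform only to cyclic quotient singularities \cite[\S7]{KSB}.
\end{proof}

\begin{proposition}\label{DE}
Suppose that $\lambda(E)<1$, and that $\lambda$ strictly increases as one leaves $E$ along a link of type $D$ or $E$. Then $(*)$ fails for $E$.
\end{proposition}

\begin{proof}
Let $C$ be the direction of the link, and let $I=\{\eta\in\tau\mid\la u_0,\eta\ra=1\}$. This is a segment. The divisor $E$ corresponds to an interior point $\xi$ of $I$. Let $\rho_+$ be the end of $I$ in the direction of the link, and let $\rho_-$ be the other end. The value of $\rho_+$ on the weight of the initial form of $g$ is $\ord_C(G_g)/A(C)$. Put $\xi_*=\delta^{-1}\sum v_p\in I$.

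Consider a nonzero section of $-K_{X_0}$ of weight $e$, and let $n_p\ge0$ be its order along $D_{p,v_p}$. The affine function $\ell=1+e$ is non-negative on $I$, because $m(e+u_0)$ is the weight of a regular function. Summing \eqref{order} over $p$ gives
\[
\sum n_p/\mu_p=\delta\,\ell(\xi_*).
\]
In types $D$ and $E$ we have $\delta\le1/\mu_p$ for all $p$. Hence
\begin{equation}\label{gap}
\text{either $\ell(\xi_*)\ge1$, or $\ell(\xi_*)=0$ and all $n_p=0$.}
\end{equation}

Suppose that $\ell(\xi_*)=0$. Then $\xi_*$ is an end of $I$. Every $v_p$ minimizes $e+u_0$ on $\DD_p$, because $\sum\DD_p\subset\tau$. Inverting the corresponding function of weight $m(e+u_0)$ therefore gives the ring
\begin{equation}\label{local}
\bigoplus_{\la u,\xi_*\ra\ge0}H^0\Bigl(C,\sum_p\lfloor\la u,v_p\ra\rfloor p\Bigr).
\end{equation}
This ring has no nonzero homogeneous locally nilpotent derivation, by Liendo's classification (\cite[\S3]{Li}; see also \cite[Theorems 1.7 and 1.10]{AL}). A derivation of fibre type requires a ray of the tail cone disjoint from the sum of the polyhedra, and here the only ray contains $\sum v_p$. A derivation of horizontal type requires all but two of the $v_p$ to be lattice points.

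\emph{Step 1: $\xi_*$ lies strictly on the $\rho_+$ side of $\xi$.} Take the initial form of the anticanonical section that defines $D$. By (F1), its function $\ell$ equals $\lambda$ on the link near $E$. So $\ell(\xi)<1$, and $\ell$ increases towards $\rho_+$. By \eqref{gap}, it is enough to exclude $\ell(\xi_*)=0$.

Let $v$ be an irrational valuation of the link near $E$, and let $g_i$ be the coordinates of the link. For a vector field $\theta$ from the torus of $X$, put
\[
d(\theta)=\min_i\bigl(v(\theta g_i)-v(g_i)\bigr).
\]
The initial forms of the $g_i$ generate $\gr_vR$, so $v(\theta g)\ge v(g)+d(\theta)$ for all $g\in R$. If $d(\theta)\ge0$ for all $\theta$, then the valuation ideals of $v$ are invariant under the torus. Then $v$ is toric, contrary to $\lambda(v)<1$.

So some $\theta$ induces a nonzero homogeneous derivation of negative degree on $\gr_vR=\OO(X_0)$. Such a derivation is locally nilpotent. It kills the initial form of $h$, because $\theta h\in\CC h$. It therefore extends to a locally nilpotent derivation of the ring obtained by inverting this initial form. If $\ell(\xi_*)=0$, that ring is \eqref{local}, a contradiction.

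\emph{Step 2.} Suppose that $B$ is a $1$-complement. Its initial form has a weight $e_B$, and by (F1) the function $\ell_B=1+e_B$ satisfies
\[
\ell_B(\xi)=1,\qquad\ell_B(\rho_+)=\ord_C(B-\D)/A(C)\le1 .
\]
If $e_B=0$, then \eqref{order} shows that $\vartheta$ is regular and vanishes at three points of $\PP^1$. This is impossible. So $\ell_B$ strictly decreases towards $\rho_+$, and Step 1 gives $\ell_B(\xi_*)<1$. By \eqref{gap} we get $\ell_B(\xi_*)=0$. Hence $\xi_*=\rho_+$, and all $n_p=0$.

In particular, the centre of $C$ is not contained in $B$. Let $e'$ be the generator of $\xi^\perp\cap M'$ that is positive on $\rho_+$. Taking the part of $\xi$-degree zero in \eqref{local}, we obtain
\[
\gr_C\OO(E\setminus B)=\bigoplus_{j\ge0}H^0\Bigl(C,\sum_p\lfloor j\la e',v_p\ra\rfloor p\Bigr).
\]
Since $n_p=0$, formula \eqref{order} gives $\la e_B,v_p\ra\equiv-1/\mu_p\pmod\ZZ$. Also $e_B\in\ZZ e'$. So $\la e',v_p\ra$ has denominator exactly $\mu_p$, and the displayed ring is a klt cone over $C$ with three orbifold points.

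Thus $C$ is a plt blow-up of a point of $E\setminus B$, and its different is supported at three points. Plt blow-ups of a cyclic quotient singularity are toric \cite{Pr}, so this point is not a cyclic quotient singularity.
\end{proof}

\section{\bf Log del Pezzo surfaces}

Call a quasi-monomial valuation $v$ over $(E,\D)$ \emph{positive} if $v(T)\ge A(v)$ for some admissible $T$. Consider the equivalence relation on positive valuations generated by sharing such a divisor $T$. We call its equivalence classes simply \emph{classes}.

We can always scale $T$ to make the inequality strict. Hence an arc of positive monomial valuations lies in one class. A divisor $C$ is positive if and only if the pull-back of $L$ minus $A(C)C$ is big. Special divisors are positive.

\begin{lemma}\label{class}
Two distinct special divisors in the same class are joined by a finite sequence of special divisors in which consecutive terms $C,C'$ have good points $p,p'$ with $X_{E,C,p}\cong X_{E,C',p'}$. In particular, a special divisor of type $D$ or $E$ is the only special divisor in its class.
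\end{lemma}

\begin{proof}
There are admissible divisors $T_0,\dots,T_l$ with the following properties. The given special divisors are the only lc places of $T_0$ and $T_l$ respectively, and consecutive divisors $T_i$ have a common non-klt valuation. Every divisor on the polygonal path through them is admissible and gives a non-klt pair.

Apply Construction \ref{tie}. The maximum is at least $1$, so the rescaled divisors remain admissible, and Theorem \ref{XZ} applies to consecutive maximizers $C,C'$. Both are special. At the point $p=p'=C\cap C'$, the two iterated degenerations are the spectrum of the same semigroup algebra, namely $\gr_v$ for an irrational monomial valuation $v$. This algebra is normal, so the points are good by Proposition \ref{mutation}.
\end{proof}

Let $\widetilde E$ be the minimal resolution of $E$. The crepant pull-back $\widetilde B\in|-K_{\widetilde E}|$ of a $1$-complement $B$ is a connected nodal curve of arithmetic genus one.

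\begin{lemma}\label{onecompl}
The positive lc places of a $1$-complement $B$ lie in one class.
\end{lemma}

\begin{proof}
Let $W\to\widetilde E$ extract finitely many lc places, and let $B_W$ be the reduced total transform of $\widetilde B$. An exceptional curve of $\widetilde E\to E$ not contained in $\widetilde B$ has log discrepancy $1$ for both $(E,\D)$ and $(E,B)$. So the pull-back of $B-\D\sim_\QQ L$ is $\sum_{F\subset B_W}A(F)F$. This gives the following criterion.

\medskip
\noindent$(**)$ \emph{A component $C$ of $B_W$ is positive if and only if $B_W-C$ is big, that is, if and only if the intersection form on the other components is not negative semidefinite.}
\medskip

We may assume that $\widetilde B$ is a cycle, so that the lc places form a circle. We first show that every non-positive irrational lc place is a limit of non-positive divisors.

Take $W$ smooth with at least three boundary components. Let $v_t$ be the valuation with weights $(1,t)$ at a node of $B_W$. On divisors $Z$ supported on $B_W$, put
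\[
q_t(Z)=Z^2-v_t(Z)^2/t .
\]
For rational $t$ this is the self-intersection of the proper transform of $Z$ on the weighted blow-up.

Suppose that $q_t(Z)>0$ for some $Z$. Extract two divisors close to $v_t$, one on each side. The proper transform of $Z$ still has positive square. So one admissible divisor is non-klt at both, and by concavity it is non-klt at $v_t$. Therefore $q_t$ is negative semidefinite whenever $v_t$ is not positive.

The matrix of $q_t$ is that of a connected chain, so in this case its proper principal submatrices are definite. The function $t\det q_t$ is a polynomial of degree at most two with rational coefficients. Unless it vanishes identically, it has no irrational double root. Hence $q_{t'}$ is negative semidefinite for some rational $t'$ arbitrarily close to $t$, as claimed.

Now suppose that two positive divisors $C_1,C_2$ on the circle lie in different classes. Then each of the two arcs between them contains a non-positive divisor; call these $F$ and $F'$. Take $W$ containing all four divisors. By $(**)$, the two chains between $F$ and $F'$ are negative definite. Contract them to points $p_1,p_2$, where $C_i$ lies over $p_i$. On the resulting surface $F^2\le0$ and $F'^2\le0$, again by $(**)$. Let $x_i>0$ be the local intersection number of $F$ and $F'$ at $p_i$.

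Extracting $C_1$ lowers $F\cdot F'$ by $x_1$. It lowers $F^2$ and $F'^2$ by two positive numbers whose product is $x_1^2$. Since $C_1$ is positive, the form on $F,F'$ is then not negative semidefinite, and this forces $x_2>x_1$. By symmetry $x_1>x_2$, a contradiction.

Finally, a positive irrational lc place is equivalent to the nearby divisors.
\end{proof}

\begin{theorem}\label{connected}
Let $E$ be a plt blow-up of $X$. Then the positive lc places of all $1$-complements of $(E,\D)$ lie in one class. In particular, so do all special divisors of type $A$.
\end{theorem}

\begin{proof}
The last statement follows from the first and Corollary \ref{typeA}. By Lemma \ref{onecompl}, it is enough to find one class that contains an lc place of every $1$-complement having a positive lc place.

If $\lambda(E)=1$, then $(E,\D)$ is toric. All its toric valuations are positive, and they lie in one class. If $\lambda=\lambda(E)<1$, then the divisor $D_E$ in \eqref{DEdiv} is admissible.

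\emph{Case I: some curve $\nu\subset\widetilde E$ has $a=A(\nu)<1$.} Then $\nu$ is an lc place of every $1$-complement. We are done if $\nu$ is positive, which holds in the toric case. We are also done if there is at most one $1$-complement. Suppose therefore that $\lambda<1$, that $\nu$ is not positive, and that $B\ne B'$ are $1$-complements.

The divisor $\Phi=\widetilde B-\nu$ is a reduced connected chain. It is negative semidefinite by $(**)$, and it is linearly equivalent to $\widetilde B'-\nu\ne\Phi$. Its moving part is nef, so it lies in the kernel of the intersection form and has full support. Hence the moving part is $\Phi$ itself. Thus $\Phi$ is a fibre of a fibration, and $\Phi\cdot\nu=2$.

A curve with $A<1$ lies in both $\widetilde B$ and $\widetilde B'$, so $\nu$ is the only such curve. The pull-back of $L$ is therefore $\Phi+a\nu$. In particular, every exceptional curve other than $\nu$ has zero intersection with both $\Phi$ and $\nu$.

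Write the pull-back of $D_E$ as $x\nu+D'$ plus other exceptional curves. Here $D'$ is an integral divisor by \eqref{DEdiv}, and $x<a$ because $\nu$ is not positive. We have
\[
D'\cdot\Phi=2(\lambda a-x).
\]

Suppose $\nu$ is a component of $\D$. Then $a=1/d_\nu\le1/2$, and $x$ is a multiple of $a$, so $x=0$. The integer $D'\cdot\Phi$ then lies strictly between $0$ and $1$, a contradiction.

Suppose $\nu$ is exceptional. Then $\nu^2=-2/a$, so $D'\cdot\nu=2x/a<2$. Also $D'\cdot\Phi<2$. Every component of $D'$ has positive degree with respect to $\Phi+a\nu$, so it meets $\Phi$ or $\nu$ positively. Hence $D'$ has at most two components, counted with multiplicity. This contradicts \eqref{DEdiv}.

\emph{Case II: $\D=0$ and $E$ has Du Val singularities.} Put $K=K_{\widetilde E}$ and $d=K^2$. If $\lambda<1$, then $d>L\cdot D_E\ge3$. So either $E$ is toric or $d\ge4$.

Let $Z\subset\widetilde E$ be a smooth rational curve with $Z^2\le d-5$, and let $p\in Z$. For $0\le t\le1$, let $v_t$ be the monomial valuation at $p$ with weight $1$ along $Z$ and weight $t$ along a transversal curve. Thus $v_0=\ord_Z$ and $v_1=\ord_p$.

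We have $(-K-Z)^2=d-4-Z^2\ge1$, and $-K-Z$ is big. So $Z$ is positive. For $t>0$, vanishing to order $ms$ at $v_t$ imposes $m^2s^2/2t+O(m)$ conditions. For $0<t<1$ it follows that some effective $G\sim_\QQ-K-Z$ has $v_t(G)>t$. Then $v_t(Z+G)>1+t=A(v_t)$, so $v_t$ is positive. Consequently $Z$ is equivalent to $\ord_p$ whenever $\ord_p$ is positive.

Let $d\ge5$. Every $\ord_p$ is positive, because $d>4$. Any two points of $\widetilde E$ are joined by a chain of curves $Z$ as above: use lines on $\PP^2$, and otherwise the fibre components and a non-positive section of a ruling. So all the $\ord_p$ lie in one class. If $B$ has a positive lc place, then $\widetilde B$ has a node $p$, and $\ord_p$ is an lc place of $B$.

Let $d\le4$. We claim that the negative curves of $\widetilde E$ are positive and lie in one class. This is clear in the toric case, so let $d=4$. Each negative curve is positive, by the above. If two of them, $Z$ and $Z'$, meet at $p$, then Riemann--Roch gives $h^0(-K-Z-Z')\ge2$. So some anticanonical curve has multiplicity at least $3$ at $p$, and $\ord_p$ is positive. Thus $Z$ and $Z'$ are equivalent. The negative curves generate the effective cone, so their union is connected. The claim follows.

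It remains to show that $B$ has no positive lc place if the cycle $\widetilde B$ contains no negative curve. A cycle with $k\ge2$ components $Z_i$ satisfies $\sum Z_i^2=d-2k$. So either $\widetilde B$ is irreducible, or it consists of two curves of square zero. In both cases its components are not positive, by $(**)$. After the blow-up of a node with weights $(1,t)$, the intersection form on the proper transforms is
\[
\bigl(d-(1+t)^2/t\bigr)x^2\qquad\text{or}\qquad-x^2/t+2xy-ty^2
\]
respectively. Both forms are negative semidefinite, so $(**)$ completes the proof.
\end{proof}

We now classify the curves that start a link on a toric exceptional divisor. Let $(S,\D)$ be any toric log del Pezzo surface with $\D=\sum(1-1/d_i)D_i$. Let $n_i$ be $d_i$ times the primitive generator of the ray of $D_i$.

Let $\G$ be an irreducible curve meeting the torus, with equation $\phi$ and Newton polygon $Q$. Put
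\begin{gather*}
h_Q(\nu)=\min\la Q,\nu\ra,\qquad\Pi=\{q\mid\la q,n_i\ra\le1+h_Q(n_i)\ \text{for all }i\},\\
a(\nu)=\max\la\Pi,\nu\ra-h_Q(\nu).
\end{gather*}
A \emph{boundary root} is a root in $\CC^*$ of the restriction of $\phi$ to an edge of $Q$; a segment counts as two edges. We attach to it its multiplicity $k$ and the primitive inner normal $\nu$ of the edge.

\begin{theorem}\label{triples}
There is an effective $\QQ$-divisor $\G'$ such that $K_S+\D+\G+\G'$ is plt and anti-ample if and only if the following three conditions hold:

$1)$ $Q$ is a primitive segment, twice a unimodular triangle, or a polygon of lattice width one;

$2)$ $Q$ meets the interior of $\Pi$;

$3)$ $k(1-a(\nu))<1$ for every boundary root.

\noindent These are exactly the special curves that meet the torus. Their type is determined by the equalities $1-1/\mu_p=k(1-a(\nu))$ at the boundary roots $p$; at all other points $\mu_p=1$.
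\end{theorem}

\begin{proof}
Adding a general ample divisor to $\G'$ shows that $\G'$ exists if and only if $\G$ is special. It also shows that $\G'$ exists if and only if $-(K_S+\D+\G)$ is big and a general member $G$ of its $\QQ$-linear system makes $(S,\D+\G+G)$ plt. For the converse, mix $G$ with a small multiple of the sum of an ample divisor and an effective toric divisor.

The invariant members of this system correspond to the rational points $q\in\Pi$. So the class is big exactly when $\Pi$ has interior points. For the member given by $q$, the log discrepancy of a toric valuation $\nu$ is $\la q,\nu\ra-h_Q(\nu)$.

Take a toric resolution $\widetilde S$ on whose cones $a$ and $h_Q$ are linear. The curve $\widetilde\G$ avoids the fixed points. The crepant pull-back of $\D+\G+G$ is
\[
\widetilde\G+\sum(1-a(\nu))D_\nu+(\text{a general free divisor}).
\]

If $\G'$ exists, then $\G\cong\PP^1$ by adjunction, so $\widetilde\G$ has arithmetic genus zero. This genus is the number of interior lattice points of $Q$. The classification of polygons without interior lattice points \cite{Ar} gives 1). Conversely, 1) implies that the irreducible curve $\widetilde\G$ is smooth.

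For smooth $\widetilde\G$, inversion of adjunction shows that the displayed pair is plt if and only if 3) holds and $a(\nu)>0$ for all $\nu\ne0$. When $\Pi$ has interior points, the last condition is equivalent to 2).

For the last statement, consider the sections of $-mK_{X_0}$ of weight zero, with $m$ sufficiently divisible. By \eqref{order}, they are the $m$-fold vector fields on $\G$ that vanish to order at least $m(1-1/\mu_p)$ at each $p$. They are also the initial forms, that is, the residues, of the sections of $-m(K_S+\D+\G)$. Comparing the fixed parts of these two linear systems gives the equalities.
\end{proof}

\begin{remark}
In \cite[\S4]{Ku} it is expected that the non-toric point theorem holds on the exceptional divisor of every toric plt blow-up. It does not. Let $S$ be the smooth del Pezzo surface of degree $6$, which is the exceptional divisor over the vertex of its anticanonical cone. Let $F_1,F_2,F_3$ be the conics through a point $p$ of the torus. Then $T=\frac23\sum F_i$ is admissible, and $p$ is the only lc centre of $(S,T)$. The point $p$ is not toric for any toric structure of $S$.
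\end{remark}

\section{\bf Non-toric three-dimensional blow-ups}

\begin{example}\label{explane}
Let $X=\CC^3$, and let $E_0=\PP^2$ be the ordinary blow-up. By \cite[\S6]{LXZ}, the weighted blow-up with weights $(2,13)$ at the node of a nodal cubic is a special divisor. It degenerates $\PP^2$ to the non-toric surface
\[
\{x_0x_3=x_1^{13}+x_2^2\}\subset\PP(1,2,13,25).
\]
This divisor is an lc place of a $1$-complement, so it has type $A$ by \eqref{order}. An interior rational point $E$ of the corresponding link satisfies $(*)$. Hence $(E,\D)$ is locally toric, but it is not a toric pair. Every exceptional pair in the list of \cite[\S5]{Ku} is either toric or has a non-toric point, so $E$ does not occur there.
\end{example}

\begin{example}\label{expoint}
Let $X=\{xy=zw^3\}$. Put
\begin{gather*}
z=s-3u,\qquad w=s+u,\qquad q=s^2-3u^2,\\
p=q-ux,\qquad t=y-2uq+u^2x.
\end{gather*}
In the coordinates $(u,s,x,p,t)$ the variety $X$ is given by
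\[
p=s^2-3u^2-ux,\qquad xt=p^2-8su^3-12u^4 .
\]
Take the weights $(1,1,1,2,3)+\varepsilon(4,2,0,7,14)$. For $\varepsilon=0$ they define a toric blow-up $E_0$. For every $\varepsilon>0$ the initial scheme is the complete intersection
\[
X_0=\{s^2=ux,\ \ xt=p^2-8su^3\}.
\]

Put $u=\alpha^2$, $s=\alpha\beta$, $x=\beta^2$. Then $X_0$ is the quotient of the hypersurface $\beta^2t=p^2-8\alpha^7\beta$ by $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. The hypersurface is canonical, because its section $t=\alpha$ is Du Val of type $D_{14}$. The involution is free in codimension one. So $X_0$ is klt, and we obtain a link.

The function $\zeta=p^2/(su^3)$ generates the field of $\TT$-invariants. It has a zero of order $2$ along $p=0$ and a pole of order $7$ along $\alpha=0$. The function $\zeta-8=\beta t/\alpha^7$ has a zero of order $2$ along $\beta=p=0$. So the link has type $D_9$.

Since $D=\dv(zw)$, we have $\lambda=(2+4\varepsilon)/(2+9\varepsilon)$, which decreases. The direction at $E_0$ is not a curve on $E_0$. It is the blow-up of the smooth point $u=s=p=t=0$ with weights $(2,7)$ in the coordinates $(s,p)$.
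\end{example}

\begin{example}\label{exlate}
Let $X$ be the quotient of $\CC^4$ by $\CC^*$ acting on $(y_1,y_2,z,x)$ with weights $(11,-9,1,-3)$. This is an isolated Gorenstein toric singularity. Put $u=y_1y_2-z^2$, and give $(y_1,y_2,z,x,u)$ the weights $(1,1,1,7,\kappa)$ with $2\le\kappa\le7$.

These weights define a link from a toric blow-up $E_0$ to a blow-up $E_1$. On it $\lambda=10/(8+\kappa)$. Writing $y_1=s^2$, $y_2=t^2$, $z=st$, we see that its central cone $X_{E_1}$ is the quotient of $\CC^4$ by $\CC^*$ acting on $(s,t,x,u)$ with weights $(11,-9,-6,4)$. This cone is toric, so the link has type $A$. The cone is singular along the curve $s=t=0$, so it is not isomorphic to $X$. Hence $E_1$ is not a toric blow-up for any toric structure of $X$.

The torus of $E_1$ has coordinates $\zeta=x/(s^6t^8)$ and $\eta=u^2/(s^{13}t^{15})$. The vectors $n_i$ are $(0,2)$, $(1,0)$, $(-6,-13)$ and $(-8,-15)$. For the curve $\G=\{1+\zeta^2+\eta=0\}$, the polygon $\Pi$ is the triangle with vertices
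\[
(1,\tfrac12),\qquad(1,\tfrac7{15}),\qquad(\tfrac{15}{16},\tfrac12).
\]
It is contained in $Q$, and $a(0,1)=\frac12$, $a(1,0)=1$, $a(-1,-2)=\frac1{15}$. By Theorem \ref{triples}, the curve $\G$ is special with multiplicities $(2,2,15)$. It is not a component of $D_{E_1}$. So $\lambda$ continues to decrease along the link of type $D_{17}$ with direction $\G$.
\end{example}

\section{\bf Main theorem}

\begin{theorem}\label{main}
Let $(X\ni P)=X_\sigma$ be any three-dimensional $\QQ$-Gorenstein toric singularity, and let $f\colon(Y,E)\to(X\ni P)$ be a plt blow-up with $f(E)=P$. Then there is a chain of links
\[
[E_0,E_1],\ \dots,\ [E_{n-1},E_n],\qquad E_n=E,
\]
such that $E_0$ is toric and $\lambda$ strictly decreases along the chain. Every such chain has the following properties.

$1)$ For some $k$ with $0\le k\le n$, the first $k$ links have type $A$, and the remaining ones have type $D$ or $E$.

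$2)$ The blow-up $E_k$, and the path of valuations from $E_k$ to $E$, do not depend on the chain.

$3)$ The following conditions are equivalent:
\begin{itemize}
\item[a)] $k=n$;
\item[b)] $K_E+\Diff_E(0)$ is $1$-complementary, and $E$ has only cyclic quotient singularities;
\item[c)] some degeneration $X_{E,C,p}$ of the cone over $E$ is a normal toric variety.
\end{itemize}

$4)$ Suppose these conditions hold. Then every normal degeneration $X_{E,C,p}$ is isomorphic to $X_{\sigma'}$, where $\sigma'$ is obtained from $\sigma$ by finitely many mutations. Moreover, $f$ is a weighted blow-up with weights $\la u_i,\xi\ra$ in a suitable embedding of $X$, where $\{u_i\}$ is the Hilbert basis of $\sigma'^\vee$ and $\xi$ is a primitive interior vector of $\sigma'$.

Conversely, every special divisor over the exceptional log surface of a plt blow-up is the direction of a link, and all rational points of that link are plt blow-ups.
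\end{theorem}

\begin{proof}
The chain exists by Proposition \ref{chain}. The converse is Lemma \ref{exist}.

Let us prove 1). Suppose that $[E_{j-1},E_j]$ has type $D$ or $E$. By Proposition \ref{DE}, condition $(*)$ fails at $E_j$ and at every interior rational point of this link. By Corollary \ref{typeA}, there is no special divisor of type $A$ over $E_j$. So the next link, if there is one, also has type $D$ or $E$.

Let us prove 3). We have just seen that b) implies a). If $k=n$, then $E$ is toric or is an end of a link of type $A$. In both cases there is a special divisor of type $A$ over $E$. By Proposition \ref{mutation}, the existence of such a divisor is equivalent to c). By Corollary \ref{typeA}, it implies b).

Let us prove 4). Fix $j\le k$. By Theorem \ref{connected}, all special divisors of type $A$ over $E_j$ lie in one class. By Lemma \ref{class} and Proposition \ref{mutation}, the cones of all normal degenerations $X_{E_j,C,p}$ are therefore related by mutations.

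For $j=0$, one of these degenerations is $X_\sigma$ itself: take $C$ to be a toric curve and $p$ a fixed point on it. For $j\ge1$, the cones $X_{E_{j-1}}$ and $X_{E_j}$ both degenerate to the central cone of the link between them. That link has type $A$, so they have a common toric degeneration. Induction on $j$ proves the first assertion.

Choose $g_i\in R$ whose iterated initial forms are the monomials $\chi^{u_i}$. Their first initial forms generate $\gr_ER$. So the $g_i$ embed $X$, and $f$ is the weighted blow-up with weights $\ord_Eg_i=\la u_i,\xi\ra$, where $\xi$ is the grading induced by $E$.

Let us prove 2). Let $F$ be a plt blow-up with $\lambda(F)<1$. By \eqref{germ}, the function $\lambda$ strictly increases in a direction $C$ at $F$ if and only if
\[
\ord_CD_F>\lambda(F)A(C).
\]
Any two such directions are non-klt places of the admissible divisor $(1-\varepsilon)D_F/\lambda(F)$ for small $\varepsilon>0$. So they lie in one class. If one of them has type $D$ or $E$, they coincide by Lemma \ref{class}.

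Now take two chains ending at $E$. Traverse them backwards, using $\lambda$ as the parameter and normalizing $A=1$. Let $v$ be the last valuation up to which they coincide, not going beyond $E_k$ in either chain.

If $v$ is irrational, the chains coincide beyond $v$ by Lemma \ref{exist}. If $v$ is a divisor for which $(*)$ fails, both chains leave it along links of type $D$ or $E$. By the previous paragraph these links have the same direction, and Lemma \ref{exist} again shows that the chains coincide beyond $v$.

So $v$ is a divisor satisfying $(*)$. In each chain, the first such divisor met going backwards is $E_k$. This completes the proof.
\end{proof}

\begin{corollary}
If $(E,\Diff_E(0))$ is a toric pair, then $X_E\cong X_{\sigma'}$ for a cone $\sigma'$ obtained from $\sigma$ by finitely many mutations.
\end{corollary}

\begin{proof}
The cone $X_E$ is toric, and it equals $X_{E,C,p}$ for a toric curve $C$ and a fixed point $p\in C$. Apply Theorem \ref{main}, 4).
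\end{proof}

\begin{remark}
By Theorem \ref{main}, 2), the links of type $D$ in Examples \ref{expoint} and \ref{exlate} occur in every chain to their ends along which $\lambda$ decreases. So a tail need not start with a curve, and $E_k$ need not be a toric blow-up. We do not know whether a tail can contain links with different central cones.
\end{remark}

\end{document}
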